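\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\half}{\tfrac12}

\title{Complete Spacetime Locality and a Covariant Midpoint Basis\\ for Open String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cubic open string field theory is known to be local along one null direction, while attempts to make it local in all directions have been singular. We show that the singularity disappears once a BRST-trivial quartet of free Dirichlet fields is added to the worldsheet. The quartet changes neither the spectrum nor any off-shell Siegel gauge amplitude. After a nonsingular, Lorentz invariant change of basis, the gauge invariant action is of first order in all 26 spacetime derivatives, and its interaction has no derivatives. We prove that, for real position operators linear in the string coordinates, one direction is the most that can be made local without extra fields. The first order wave operator has an explicit retarded Green's function supported in the light cone, and we use it to solve the free initial value problem in ordinary time. Causality of the interacting theory is not established.
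\end{abstract}

\section{Introduction}

In a relativistic theory, locality in time and locality in space should come together. Ordinary field theory has both, and they are the origin of its initial value formulation and of its light cone. It has never been clear whether string field theory can be written so as to have both.

The simplest place to ask is Witten's open bosonic theory \cite{Witten},
\begin{equation}
S=-\langle\Psi,Q_B\Psi\rangle-\tfrac23 g\langle\Psi,\Psi*\Psi\rangle . \label{witten}
\end{equation}
We set $\alpha'=\half$ and use signature $(-+\dots+)$. When the component fields are functions of the center of mass, each leg of the vertex carries a factor $(4/3\sqrt3)^{k^2/2}$. The action then has infinitely many derivatives, with the difficulties described in \cite{EW}.

Maeno \cite{Maeno} and, independently, Erler and Gross \cite{EG} found a partial cure. If the lightcone time $x^+$ is measured at the string midpoint, the action is of first order in $\partial_+$, and $\partial_+$ drops out of the vertex. The other 25 directions stay nonlocal, ordinary time among them, and Lorentz symmetry is obscured. Erler and Gross argued that the remaining nonlocality can be removed only in a singular limit.

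In this paper we remove it without a singularity. The trouble with the midpoint $X^\mu(\frac\pi2)$ is the short distance singularity of the worldsheet propagator. We cancel it with a partner $Y^\mu$ whose kinetic term has the opposite sign. The partner obeys Dirichlet conditions, so it adds no dimensions to spacetime, and it belongs to a BRST quartet, so it adds no physical states. Expanding the string field in functions of
\[
Z^\mu=X^\mu(\tfrac\pi2)+Y^\mu(\tfrac\pi2),
\]
we find that the action is exactly
\begin{equation}
S=-\int d^{26}x\,\Big[\big(\psi,(\vartheta^\mu\partial_\mu+\Q_0)\psi\big)+\tfrac23 g\,(\psi,\psi*\psi)\Big]. \label{main}
\end{equation}
Here $\psi(x)$ takes values in the zero momentum state space, and the inner product and star product are those at zero momentum. The operators $\vartheta^\mu$ and $\Q_0$ are constant and have finite matrix elements. The action is real, gauge invariant and manifestly Lorentz invariant, and physical string states have finite components. As in \cite{EG}, locality refers to the number of derivatives in an action with infinitely many component fields.

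Let us compare this with earlier work. The use of the full midpoint was proposed by Witten \cite{WittenSuper} and studied in \cite{Morris,Manes,Potting}. As explained in \cite{EG}, it makes $L_0$ infinite, and removing the infinity by zeta function methods leaves $Q_B^2$ ambiguous and the physical states undefined. Later progress has been confined to a single time direction. Erbin, F{\i}rat and Zwiebach \cite{EFZ} removed higher time derivatives from the tachyon truncation order by order, and found an obstruction to a covariant local form of that truncation. Lightcone gauge was derived from the covariant theory in \cite{EM,ErlerLC}. Midpoint lightcone time has been used to define the symplectic structure and the Hamiltonian \cite{CMY,BEF1,BEF2,BP}. There is also a general way to write gauge theories in first order form, by treating all derivatives of the fields as new fields \cite{parent}. Applied to \eqref{witten}, it would keep the infinite derivative expansion of the vertex in another notation, whereas in \eqref{main} that expansion cancels. We know of no earlier nonsingular formulation of the interacting theory which is local in all directions and gauge invariant.

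The paper is arranged as follows. Section 2 determines which position operators can make the theory local. Section 3 constructs the new basis. Section 4 describes the resulting canonical structure, and section 5 treats causal propagation. The longer proofs are in three appendices, which concern the vertex, the decoupling of the quartet and the spectral sums.

Several of our ingredients are borrowed. The use of a null field at the midpoint is the idea of \cite{Maeno,EG}. Bernardes, Erler and F{\i}rat \cite{BEF2} already combined $X^0$ with a transverse Dirichlet boson to define a time slice for the symplectic form, and this is the closest precedent for $Z^\mu$. The quartet mechanism is that of \cite{KO,PS}, and the similarity transformation which decouples it is taken from \cite{EKYY,Kato}. Nonminimal worldsheet fields were applied to a different midpoint problem in \cite{BS}.

\section{Why the midpoint needs a partner}

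Let $X^\mu$ be the Neumann bosons along a flat D-brane. Let $Y^a$ be real linear combinations, possibly zero, of whatever Dirichlet bosons the worldsheet theory contains:
\begin{align}
X^\mu(\sigma)&=x^\mu+i\sum_{n\ne0}\frac{\alpha^\mu_n}{n}\cos n\sigma, & [\alpha^\mu_m,\alpha^\nu_n]&=m\,\eta^{\mu\nu}\delta_{m+n},\nonumber\\
Y^a(\sigma)&=\sum_{n\ne0}\frac{\beta^a_n}{n}\sin n\sigma, & [\beta^a_m,\beta^b_n]&=m\,h^{ab}\delta_{m+n}. \label{modes}
\end{align}
We write $N$ for the level, so that the total $L_0$ is $\half p^2+N-1$. A Fock state is a state of finite level. Infinite sums over levels are defined by Abel summation: we insert $r^N$ and let $r\to1^-$. No divergence is ever subtracted.

Choose linearly independent covectors $e^a$ and put $Z^a(\sigma)=e^a\cdot X(\sigma)+Y^a(\sigma)$. On the unit disk,
\begin{equation}
\langle Z^a(w)Z^b(w')\rangle=-\half(e^a\!\cdot e^b+h^{ab})\ln|w-w'|-\half(e^a\!\cdot e^b-h^{ab})\ln|1-w\bar w'| . \label{green}
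\end{equation}
The singularity at coincident points is absent precisely when
\begin{equation}
h^{ab}=-e^a\cdot e^b . \label{null}
\end{equation}
We will see that this condition is sufficient for locality in the coordinates $e^a\cdot x$. We first show that it is necessary.

Consider any position operator $\xi$ obtained by integrating the Neumann and Dirichlet bosons against finite real measures in $\sigma$. This includes the position operators proposed in the introduction of \cite{EG}. We ask two things of the basis generated by $e^{i\kappa\xi}$: the cubic vertex should be independent of the momenta $\kappa$, apart from their conservation, and the normal ordering constant of $e^{i\kappa\xi}$ should be finite and nonzero.

In appendix A we prove that the first requirement forces all the measures to sit at the midpoint, so that $\xi=e\cdot X(\frac\pi2)+Y(\frac\pi2)$. The normal ordering constant is then the limit of $\exp(-\half\kappa^2 C_r)$, where
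\begin{equation}
C_r=\sum_{n\geq1}\frac{r^n}{n}\Big(e^2\cos^2\tfrac{n\pi}2+h\sin^2\tfrac{n\pi}2\Big)=-\half(e^2+h)\ln(1-r)-\half(e^2-h)\ln(1+r).
\end{equation}
The second requirement is therefore $e^2+h=0$. For several operators $\xi^a$, we apply this to every linear combination and obtain \eqref{null}.

On an ordinary D$p$-brane $h^{ab}$ is nonnegative, so the Minkowski metric must be nonpositive on the span of the $e^a$. That span is then at most one dimensional. On the D25-brane $h=0$ and the one direction must be null. Thus the basis of \cite{Maeno,EG} is the best possible in this class with the usual worldsheet fields. To make all 26 directions local we need $h^{\mu\nu}=-\eta^{\mu\nu}$, and hence at least 25 Dirichlet bosons of negative norm. The covariant construction below has 26.

\section{Covariant midpoint basis}

We work on the D25-brane. Add to the worldsheet two bosons $A^\mu,B^\mu$ and two fermions $\theta^\mu,\bar\theta^\mu$, the latter with ghost numbers $+1$ and $-1$. All four have weight zero, vanish on the boundary, and have the same mode expansion as $Y$ in \eqref{modes}. In particular they have no zero modes. The nonzero brackets are
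\begin{equation}
[A^\mu_m,B^\nu_n]=\{\theta^\mu_m,\bar\theta^\nu_n\}=m\,\eta^{\mu\nu}\delta_{m+n}.
\end{equation}
We take $\theta$ anti-Hermitian and the other three fields Hermitian. The Virasoro generators of this quartet,
\[
L^{\rm q}_m=\sum_n{:}\,B_{m-n}\cdot A_n+\bar\theta_{m-n}\cdot\theta_n\,{:}\,,
\]
have central charge $26(2-2)=0$. They commute with the Hermitian nilpotent charge
\begin{equation}
s=\sum_{n\neq0}\frac1n\,\theta_{-n}\cdot B_n,\qquad [s,A^\mu]=\theta^\mu,\qquad\{s,\bar\theta^\mu\}=-B^\mu .
\end{equation}
The extended theory is the action \eqref{witten}, with the Witten vertex for all fields and with $Q_B$ replaced by
\begin{equation}
\Q=Q_B+\sum_n c_{-n}L^{\rm q}_n+s . \label{Q}
\end{equation}

In appendix B we show that $\Q$ is a nilpotent derivation, and we give an explicit embedding of the original state space which induces an isomorphism of BRST cohomology. We also show that every Siegel gauge Feynman diagram with embedded external states has the same integrand over Schwinger parameters as in the original theory. This holds off shell and at every genus, so the extended theory describes the same string.

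Now define
\begin{equation}
Y^\mu=A^\mu-\half B^\mu,\qquad Z^\mu(\sigma)=X^\mu(\sigma)+Y^\mu(\sigma).
\end{equation}
Then $h^{\mu\nu}=-\eta^{\mu\nu}$, which is \eqref{null}. The BRST variation of $Z^\mu$ is the weight zero operator
\begin{equation}
\vartheta^\mu=[\Q,Z^\mu]=c\,\partial Z^\mu+\bar c\,\bar\partial Z^\mu+\theta^\mu .
\end{equation}
From now on, $Z^\mu$ and $\vartheta^\mu$ without an argument are evaluated at the midpoint. Let $\F$ be the space of zero momentum Fock states. Our basis consists of the states
\begin{equation}
e^{ik\cdot Z}\chi=U\,e^{ik\cdot x}\chi,\qquad \chi\in\F,\qquad U=e^{ip\cdot(Z-x)} .
\end{equation}
The string field is expanded as
\begin{equation}
\Psi=\int\frac{d^{26}k}{(2\pi)^{26}}\,e^{ik\cdot Z}\,\psi(k),\qquad \psi(x)=\int\frac{d^{26}k}{(2\pi)^{26}}\,e^{ik\cdot x}\,\psi(k).
\end{equation}

Let us check that this is nonsingular. In oscillators, $Z^\mu=x^\mu+i\sum_{n\ne0}\zeta^\mu_n/n$, where
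\begin{equation}
\zeta^\mu_n=\cos\tfrac{n\pi}2\,\alpha^\mu_n-i\sin\tfrac{n\pi}2\,\beta^\mu_n,\qquad
[\zeta^\mu_m,\zeta^\nu_n]=(-1)^m m\,\eta^{\mu\nu}\delta_{m+n}. \label{zeta}
\end{equation}
The even modes come from $X$ and the odd modes from $Y$, and their norms have opposite signs. The divergent harmonic sum of the old midpoint basis is replaced by $\sum_{n\geq1}(-1)^n/n=-\ln2$, so that
\begin{equation}
U=2^{p^2/2}\exp\Big(\sum_{n\geq1}\frac{p\cdot\zeta_{-n}}n\Big)\exp\Big(-\sum_{n\geq1}\frac{p\cdot\zeta_n}n\Big). \label{U}
\end{equation}
For $U^{-1}$ one reverses the sign of $p$. Every Fock matrix element of $U^{\pm1}$ is $2^{k^2/2}$ times a polynomial in $k$. In particular, the perturbative string states have finite components in the new basis.

Abel summation is not essential to this result. Replace $Z$ by $Z_f=\int d\sigma f(\sigma)Z(\sigma)$, where $f\geq0$ is smooth, has unit integral and is supported inside $(0,\pi)$. The oscillator coefficients of $Z_f$ decay rapidly, and the corresponding $U_f$ is unitary for the usual indefinite inner product. Its normal ordering constant is
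\[
\exp\Big(\half p^2\int d\sigma\,d\sigma' f(\sigma)f(\sigma')\ln\big|2\sin\tfrac{\sigma+\sigma'}2\big|\Big).
\]
The kernel is smooth at the midpoint. As the support of $f$ shrinks to $\frac\pi2$, the matrix elements of $U_f$ therefore converge to those of \eqref{U}, whatever the shape of $f$.

We next transform the kinetic operator. In the interior of the string, the equal time commutator of $\partial_\tau Z^\mu(\sigma)$ with $Z^\nu(\sigma')$ is proportional to $(\eta^{\mu\nu}+h^{\mu\nu})\delta(\sigma-\sigma')$, which vanishes. So $\vartheta_f=[\Q,Z_f]$ commutes with $Z_f$, and
\begin{equation}
e^{-ik\cdot Z_f}\,\Q\,e^{ik\cdot Z_f}=\Q+ik\cdot\vartheta_f
\end{equation}
exactly, for every $f$. A Fock matrix element of $\vartheta(\sigma)$ is a trigonometric polynomial, so the midpoint limit exists. Acting on $\psi(x)$, we obtain
\begin{equation}
\Q=\vartheta^\mu\partial_\mu+\Q_0,\qquad L_0=N-1-i\Gamma^\mu\partial_\mu,\qquad \Gamma^\mu=i\{b_0,\vartheta^\mu\}=\sum_{n\neq0}\zeta^\mu_n , \label{kinetic}
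\end{equation}
where $\Q_0$ and $\vartheta^\mu$ are evaluated at $p=0$.

It is useful to see what happened to the term $\half p^2$ in $L_0$. If $f^c_n$ and $f^s_n$ are the integrals of $f$ against $\cos n\sigma$ and $\sin n\sigma$, the coefficient of $p^2$ after the transformation is
\begin{equation}
\Big(\half+\sum_{n\geq1}(f_n^c)^2\Big)-\sum_{n\geq1}(f_n^s)^2=\frac\pi2\int f^2-\frac\pi2\int f^2=0 ,
\end{equation}
by Parseval's identity. The first term is the one which diverges in \cite{EG}. The partner cancels it before the limit is taken. At the midpoint the sum reads $\half+\sum_{n\ge1}(-1)^n$, whose Abel sum also vanishes. A sharp cutoff on the mode number would leave $\pm\half$, so the cutoff must be smooth.

We come to the interaction. The vertex identifies the three midpoints. By \eqref{green} the operators $e^{ik_I\cdot Z}$ can be multiplied there without singularity, and momentum conservation makes their product equal to one. Hence
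\begin{equation}
\big\langle e^{ik_1\cdot Z}\chi_1,\;e^{ik_2\cdot Z}\chi_2*e^{ik_3\cdot Z}\chi_3\big\rangle=(2\pi)^{26}\delta(k_1+k_2+k_3)\,(\chi_1,\chi_2*\chi_3), \label{vertex}
\end{equation}
where $(\,,)$ is the zero momentum BPZ product with the volume of spacetime removed. The same holds for the two string vertex. We prove this in appendix A. There we also verify gauge invariance, and show that summing the new vertex over the components of ordinary Fock states returns their usual couplings. Equations \eqref{kinetic} and \eqref{vertex} together give the action \eqref{main}.

Since $Z^\mu$ is Hermitian and BPZ even, the reality condition on $\Psi$ is the zero momentum reality condition imposed on $\psi(x)$ at each point. Since $U$ is a Lorentz scalar, the components of $\psi(x)$ are ordinary tensor fields, finitely many at each level. The gauge transformations are local as well:
\begin{equation}
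\delta\psi=\vartheta^\mu\partial_\mu\Lambda+\Q_0\Lambda+g(\psi*\Lambda-\Lambda*\psi).
\end{equation}

The derivation used only \eqref{null}, so it also applies when there is no quartet. One omits $\theta$ from $\vartheta$ and lets the states $\chi$ carry momentum in the directions which are not made local. Taking $e$ null and $Y=0$ gives the basis of \cite{Maeno,EG}. On a D$p$-brane with $p\le24$ one can take the combination used in \cite{BEF2}, namely $X^0$ plus a transverse coordinate. The unextended action then becomes local and of first order in ordinary time, with manifest rotation invariance. For the D0-brane this is already complete locality.

\section{Canonical structure}

Because \eqref{main} is of first order in every direction, any inertial time $t=x^0$ may be used. The Lagrangian is $-\int d^{25}x\,(\psi,\vartheta^0\dot\psi)-H$, with
\begin{equation}
H=\int d^{25}x\,\Big[\big(\psi,(\vartheta^j\partial_j+\Q_0)\psi\big)+\tfrac23g\,(\psi,\psi*\psi)\Big].
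\end{equation}
The Hamiltonian is thus the integral of a local density.

The operator $b_0$ commutes with $U$, so Siegel gauge is still the algebraic condition $b_0\psi=0$. In this gauge the evolution equation is
\begin{equation}
(N-1-i\Gamma^\mu\partial_\mu)\psi+g\,b_0(\psi*\psi)=0 . \label{evol}
\end{equation}
This is a first order wave equation with a pointwise quadratic source. Multiplying the full equation of motion by $\vartheta^0$, whose square vanishes, gives an equation with no time derivative:
\begin{equation}
\vartheta^0\big(\vartheta^j\partial_j\psi+\Q_0\psi+g\,\psi*\psi\big)=0 . \label{gauss}
\end{equation}
This is the Gauss constraint on the initial data.\footnote{In \cite{EG} the corresponding constraint is taken to be linear, on the ground that $\vartheta^+=c\partial X^++\bar c\bar\partial X^+$ annihilates the vertex. But $\vartheta^+$ has weight zero, and by \eqref{master} it becomes a finite insertion. On the upper half plane, put $\vartheta^+$ at $i$ and put $c\partial X^-$, $c$ and $1$ at $0$, $y$ and $-y$, with $y=\sqrt3$. The correlator is proportional to ${\rm Re}\,[iy(i-y)]=-y\neq0$. We therefore keep the quadratic term.}
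Since $i\{b_0,\vartheta^0\}=\Gamma^0$, equations \eqref{evol} and \eqref{gauss} imply the full equation of motion multiplied by $\Gamma^0$. The operator $\Gamma^0$ plays the role which the midpoint momentum $P^+(\frac\pi2)$ has in \cite{EG}.

There is also a local symplectic current. Let $\Q_\psi=\Q+g[\psi,\,\cdot\,\}$ be the linearized kinetic operator, and let $\delta_1\psi,\delta_2\psi$ be two variations. Appendix A shows that $\vartheta^\mu$ can be moved from one entry of a vertex to another with only a Grassmann sign. Together with cyclicity, this gives, for fields of finite level,
\begin{equation}
\partial_\mu(\delta_1\psi,\vartheta^\mu\delta_2\psi)=(\delta_1\psi,\Q_\psi\delta_2\psi)-(\Q_\psi\delta_1\psi,\delta_2\psi).
\end{equation}
The current is therefore conserved on solutions, provided their sums over components converge. Its flux is the midpoint symplectic form proposed in \cite{WittenSuper}, now with finite coefficients on any hypersurface. The weight zero midpoint insertions used in \cite{CMY,BEF1,BEF2} describe only hyperplanes.

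\section{Causal propagation}

A first order equation with infinitely many components need not respect the light cone. Nor can we appeal to the causality of the free theory in the old basis, because $U$ contains the nonlocal factor $2^{p^2/2}$. We therefore compute the Green's function of \eqref{evol} directly.

Normal ordering with \eqref{zeta} and \eqref{U} gives, on $\F$ and for $0<q<1$,
\begin{equation}
e^{-ik\cdot Z}\,q^{L_0}\,e^{ik\cdot Z}=\frac{u^{k^2/2}}{q}\,P(q,k),\qquad u=\frac{4q}{(1+q)^2}, \label{heat}
\end{equation}
where
\begin{equation}
P=\exp\Big(-\sum_{n\geq1}\frac{1-q^n}n\,k\cdot\zeta_{-n}\Big)\,q^N\exp\Big(-\sum_{n\geq1}\frac{1-q^n}n\,k\cdot\zeta_n\Big). \label{P}
\end{equation}
The factor $u^{k^2/2}$ combines $q^{k^2/2}$, the two normal ordering constants, and the contraction $(1+q)^{-k^2}$. Each Fock matrix element of $P$ is a finite sum $\sum_{j\geq0}P_j(k)q^j$, with $P_j$ polynomial.

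The propagator $G=1/L_0$ is the integral of \eqref{heat} against $dq/q$, for ${\rm Re}\,k^2>2$. We change variables to $u$, using
\begin{equation}
\frac{dq}q=\frac{du}{u\sqrt{1-u}},\qquad \frac{q^l}{\sqrt{1-u}}=\sum_{n\geq l}\binom{2n}{n-l}\Big(\frac u4\Big)^n .
\end{equation}
The second formula follows from the first, since the coefficient of $u^n$ is $\oint\frac{dq}{2\pi iq}\,q^lu^{-n}$. Integrating term by term, we find that each matrix element is
\begin{equation}
G(k)=\sum_jP_j(k)\sum_{n\geq j-1}\frac1{4^n}\binom{2n}{n-j+1}\frac1{\half k^2+n}. \label{KL}
\end{equation}
For the tachyon component $P=1$, and
\[
G(k)=\frac4{\half k^2-1}+\frac{1/4}{\half k^2+1}+\frac{1/4}{\half k^2+2}+\cdots .
\]

Equation \eqref{KL} is a K\"all\'en--Lehmann representation. Its poles are at the open string masses, and its weights fall as $n^{-1/2}$. The Gaussian factors have disappeared in the sum over levels.

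Define $E(x)$ by replacing $k$ by $-i\partial$ in the polynomials of \eqref{KL}, and each pole by the retarded Klein--Gordon Green's function of that mass. In appendix C we prove two statements.

First, the sum converges to a distribution supported in the closed forward light cone, and $E$ is a two sided inverse of $N-1-i\Gamma^\mu\partial_\mu$. It is tempered apart from the usual exponential growth of the tachyon term. The advanced function is obtained in the same way. Their difference, which is the commutator function of the free Siegel gauge fields, vanishes at spacelike separation.

Second, let $\psi_0(\vec x)$ be any initial data with finitely many components, each smooth and of compact support. Then
\begin{equation}
\psi(t,\vec x)=-i\int d^{25}y\;E(t,\vec x-\vec y)\,\Gamma^0\,\psi_0(\vec y) \label{cauchy}
\end{equation}
solves \eqref{evol} at $g=0$ for $t>0$, in the sense of distributions. Its components are continuous in $t$, are smooth in $\vec x$, and tend to those of $\psi_0$ as $t\to0^+$. They vanish outside the causal future of the support of $\psi_0$. For these solutions, a change of the data in one region has no effect at spacelike separation. This is the free field version of the property which \cite{EG} hoped to recover in a singular limit.

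We cannot extend this conclusion to $g\neq0$, and there is a definite reason for caution. An on-shell plane wave has infinitely many components in the new basis, and sums over them can grow rapidly with momentum. For example, \eqref{master} shows that the coupling of the new tachyon component at momentum $k_1$ to two ordinary on-shell tachyons is proportional to $3^{k_2\cdot k_3/2}=3^{k_1^2/4-1}$. This is not polynomially bounded. The estimates of appendix C therefore do not control the perturbative solution of \eqref{evol}.

\section{Conclusion}

We have shown that cubic open string field theory, extended by a BRST-trivial sector, has a nonsingular formulation which is local in every spacetime direction and manifestly Lorentz invariant. The nonlocality which remained in the lightcone midpoint basis can thus be removed from the action without changing any amplitude. Section 2 shows that some extension of this kind is unavoidable for real linear position operators.

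Several questions remain. We have constructed solutions of the free initial value problem, but we have not identified a class of infinite sequences of fields in which they are unique. For the interacting theory we have local equations and constraints, but no existence theorem. Our equivalence with Witten's theory covers perturbation theory and the universal classical solutions, and we have not compared the full nonperturbative solution spaces. Finally, the method relies on a point common to all strings at a vertex. It is natural to try it on superstring actions built from Witten vertices, but closed strings would need another idea.

\appendix

\section{The vertex and gauge invariance}

We use the conformal field theory definition of the vertices \cite{LPP},
\begin{equation}
V_n(\phi_1,\dots,\phi_n)=\big\langle w_1\circ\phi_1(0)\cdots w_n\circ\phi_n(0)\big\rangle_{\rm disk},\qquad
w_I(z)=e^{2\pi iI/n}\Big(\frac{1+iz}{1-iz}\Big)^{2/n}.
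\end{equation}
Here $V_2$ is the BPZ product and $V_3$ is the cubic vertex. Each $w_I$ sends the midpoint $z=i$ to the center of the disk. We take as known that, at vanishing total central charge, these vertices are cyclic, are invariant under contour integrals of weight one primaries, and define an associative product.

Consider a disk correlator of Fock vertex operators at distinct boundary points, with any number of bulk insertions of $e^{ik\cdot Z}$ and $\vartheta^\mu$. By Wick's theorem it is a polynomial in contractions and ghost zero mode factors, times an exponential of contractions. The fields $c$ and $\theta$ contract only with $b$ and $\bar\theta$, which occur only on the boundary. By \eqref{green} and \eqref{null}, the only contractions among the bulk insertions are $-\eta^{\mu\nu}\ln|1-w\bar w'|$ and its derivatives. The correlator is therefore real analytic in the bulk positions throughout the open disk, including at coincident points. No normal ordering is needed, the insertions transform as scalars, and at a common point $e^{ik\cdot Z}e^{ik'\cdot Z}=e^{i(k+k')\cdot Z}$.

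Let each $\mathcal O_I$ be a product of such insertions, and let the $\phi_I$ be Fock states of any momenta. Since $\mathcal O_I$ has weight zero,
\[
r^{L_0}\,\mathcal O_I(i)\,\phi_I=\mathcal O_I(ir)\,r^{L_0}\phi_I .
\]
At fixed momentum, $r^{L_0}$ and $r^N$ differ by a factor which tends to one. For $r<1$ the insertion lies inside the coordinate patch, and the sum over levels converges to the correlator with $\mathcal O_I$ at $w_I(ir)$. All these points approach the center as $r\to1$. By the regularity just established,
\begin{equation}
V_n(\mathcal O_1\phi_1,\dots,\mathcal O_n\phi_n)=\pm\big\langle(\mathcal O_1\cdots\mathcal O_n)(0)\;w_1\circ\phi_1(0)\cdots w_n\circ\phi_n(0)\big\rangle_{\rm disk}, \label{master}
\end{equation}
where the sign comes from reordering Grassmann odd objects. If we use $Z_f$ and $\vartheta_f$ instead, each contraction is averaged over the points $w_I(re^{i\sigma})$ with weight $f$. These points also approach the center, so the limit is the same for every $f$ and for either order of limits.

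\emph{Locality.} Take $\mathcal O_I=e^{ik_I\cdot Z}$ and $\phi_I=\chi_I\in\F$. The zero mode of $X$ imposes $\sum_Ik_I=0$, so the insertion at the center is the identity. This proves \eqref{vertex} and its analogue for every $n$.

As a check, take three tachyons and keep the factors $r^{L_0}$. The momentum dependence is
\begin{equation}
\prod_{I,J}\big|1-w_I(ir)\overline{w_J(ir)}\big|^{k_I\cdot k_J/2}=\bigg(\frac{1-\rho^2}{\sqrt{1+\rho^2+\rho^4}}\bigg)^{\frac12\sum_Ik_I^2},\qquad \rho=\Big(\frac{1-r}{1+r}\Big)^{2/3}.
\end{equation}
As $r\to0$ only the lowest level survives, and the bracket behaves as $2r\cdot4/(3\sqrt3)$. The factor $2r$ comes from \eqref{U} and $r^{L_0}$, and the rest is the usual Gaussian form factor. As $r\to1$ the bracket tends to one.

\emph{Return to the old basis.} An ordinary Fock state $\phi_I$ of momentum $k_I$ corresponds to $\psi_I(x)=e^{ik_I\cdot x}\hat\phi_I$, where $\hat\phi_I=e^{-ik_I\cdot Z}\phi_I$ has zero momentum and infinitely many components. In the local vertex, the integral over $x$ sets $\sum_Ik_I=0$. The sum over components is \eqref{master} with $\mathcal O_I=e^{-ik_I\cdot Z}$. The insertion is again the identity, and we recover $V_n(\phi_1,\dots,\phi_n)$.

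\emph{Gauge invariance.} We check the axioms for $\Q=\vartheta^\mu\partial_\mu+\Q_0$. The product is the zero momentum star product taken pointwise in $x$, so it is associative and cyclic.

The relations $\Q_0^2=0$ and $\{\Q_0,\vartheta^\mu\}=0$ follow from the nilpotence of \eqref{Q} and from $\vartheta^\mu=[\Q,Z^\mu]$. They involve only finite sums, because $\Q_0$ preserves the level. The Abel sum for $\{\vartheta^\mu,\vartheta^\nu\}$ is the limit of matrix elements of
\[
\vartheta^\mu(i)\vartheta^\nu(ir)+\vartheta^\nu(i)\vartheta^\mu(ir).
\]
These are continuous at $r=1$, where they vanish because the two operators anticommute. So $\Q^2=0$ in the new basis, with no ambiguity.

It remains to show that the sum of $\Q$ over the legs of $V_2$ or $V_3$ vanishes. For $\Q_0$ this is the derivation property at zero momentum. For the other term, \eqref{master} shows that $\vartheta^\mu$ gives the same insertion at the center on whichever leg it acts. Its total coefficient is $i\sum_Ik_{I\mu}=0$.

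\emph{Necessity of the midpoint.} We now prove the claim made in section 2. Suppose the vertex does not depend on the momenta conjugate to $\xi$. Expanding to first order in $\kappa_1=-\kappa_2$ shows that $\xi^{(1)}-\xi^{(2)}$ annihilates $V_3$. On the disk, this operator is a sum of integrals of the bosons, each against a measure $\nu=w_{1*}m-w_{2*}m$, where $m$ is the corresponding measure in $\xi$. The measure $\nu$ is supported on the three radii along which the strings are glued. For a Dirichlet boson we discard any mass at the endpoints, where the field vanishes.

The contraction with the holomorphic derivative of the boson at $w$ is proportional to
\[
C(w)=\int d\nu(w')\Big(\frac1{w-w'}\mp\frac{\bar w'}{1-w\bar w'}\Big),
\]
with the upper sign for Neumann conditions. Test the vertex on three zero momentum tachyons, with one additional oscillator of arbitrary mode number on any one leg. This shows that $C$ and all its derivatives vanish at the three punctures. Hence $C$ vanishes in the three sectors between the radii, and so almost everywhere in the disk.

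Now $C$ is locally integrable and $\bar\partial C=\pi\nu$ in the open disk, so $\nu=0$ there. A remaining point mass at a Neumann endpoint would give $C$ a pole. Thus $\nu=0$. Away from the center, the radius shared by strings 1 and 3 carries only one half of $m$, and the radius shared by strings 2 and 3 carries only the other half. Both halves must vanish, so $m$ is supported at $\frac\pi2$.

\section{Decoupling of the quartet}

The transformation $s$ is linear in the fields and preserves their two point functions, since $\langle\theta\bar\theta\rangle=\langle AB\rangle$. By Wick's theorem it is a derivation of every $V_n$. The operator $\Q-s$ is the standard BRST charge of a matter theory with $c=26$. Hence $\Q$ is a derivation.

Following \cite{EKYY,Kato}, define
\[
G_m=-\sum_n\bar\theta_{m-n}\cdot A_n,\qquad R=\sum_nc_{-n}G_n .
\]
The mode algebra gives
\begin{equation}
\{s,G_m\}=L_m^{\rm q},\qquad\{G_m,G_n\}=0,\qquad[L^{\rm q}_m,G_n]=(m-n)G_{m+n}.
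\end{equation}
The operator $R$ preserves the level and raises the $bc$ ghost number, so it is nilpotent at each level. Using $\{Q_B,c_{-l}\}=-\half\sum_{m+n=l}(m-n)c_{-m}c_{-n}$, we find
\[
[R,s]=\sum_nc_{-n}L^{\rm q}_n,\qquad [R,Q_B]=-\half[R,[R,s]]=\half\sum_{m,n}(m-n)c_{-m}c_{-n}G_{m+n}.
\]
The last expression commutes with $R$. Also $[R,b_0]=-G_0$. Therefore
\begin{equation}
e^{-R}\,\Q\,e^R=Q_B+s,\qquad e^{-R}\,b_0\,e^R=b_0+G_0,\qquad e^{-R}L_0e^R=L_0 . \label{sim}
\end{equation}
In particular $\Q^2=0$. Moreover, $\{Q_B+s,G_0\}$ is the level of the quartet, so the cohomology of $Q_B+s$ comes entirely from the quartet vacuum $|0\rangle$. It follows that
\[
\phi\ \longmapsto\ e^R\big(\phi\otimes|0\rangle\big)
\]
intertwines $Q_B$ with $\Q$ and induces an isomorphism of cohomology. This is the embedding used in section 3.

Consider a Feynman diagram with embedded external states and propagators $b_0e^{-TL_0}$. Since $R$ is the contour integral of a weight one primary, $e^R$ preserves $V_2$ and $V_3$. It also preserves the level, so we may conjugate by it term by term in the sums over intermediate states. By \eqref{sim}, the external states become $\phi\otimes|0\rangle$ and the propagators become $(b_0+G_0)e^{-TL_0}$.

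The quartet has no zero modes, so its ghost number is conserved on every surface. Each $G_0$ lowers it by one and nothing raises it, so all terms containing $G_0$ vanish. What remains is the original integrand times the partition function of the quartet. The bosons and fermions have the same Neumann matrices and the same propagators. Their Gaussian sewing therefore gives $\det^{-26}$ and $\det^{26}$ of one and the same operator, and the partition function equals one. This proves the equality of the integrands at every genus.

There is also a statement beyond perturbation theory. A string field annihilated by $s$ has the form $\Phi\otimes|0\rangle+s\Xi$. The exact term drops out of both vertices, so the extended action on this field equals Witten's action on $\Phi$. Now take a universal solution, meaning one built from the ghosts and the matter stress tensor alone, such as the tachyon vacuum of \cite{Schnabl}. Include the quartet in that stress tensor. The resulting field solves the equation of motion with kinetic operator $\Q-s$, and it is annihilated by $s$. It is therefore a solution of the extended theory, with the same action.

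\section{Convergence of the spectral sums}

Put $v=\sqrt{1-u}=(1-q)/(1+q)$. On the disk $|u|<1$ we have ${\rm Re}\,v>0$ and $|v|<\sqrt2$. Hence
\begin{equation}
|q|<1,\qquad|1+q|=\frac2{|1+v|}>\frac45 . \label{qbound}
\end{equation}
Let $F(u)$ be bounded and holomorphic on this disk. For ${\rm Re}\,k^2>2$,
\begin{equation}
\int_0^1\frac{dq}{q^2}\,u^{k^2/2}F=I[W]\equiv\int_0^1du\,u^{k^2/2-2}\,W(u),\qquad W=\frac{(1+v)^2}vF=\sum_{n\geq-1}a_nu^{n+1}.
\end{equation}
We use Hardy's inequality \cite{Duren}: if $\sum_{n\geq0}d_nu^n$ has mean modulus at most $M$ on every circle $|u|={\rm const}<1$, then $\sum_n|d_n|/(n+1)\le\pi M$. The means of $|1-u|^{-1/2}$ on these circles are bounded, so
\begin{equation}
\sum_{n\geq-1}\frac{|a_n|}{n+2}\le{\rm const}\cdot\sup|F|,\qquad I[W]=\sum_{n\geq-1}\frac{a_n}{\half k^2+n}. \label{hardy}
\end{equation}
The bound justifies the term by term integration here and in \eqref{KL}.

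\emph{Support.} Let $\Delta_n$ be the retarded Green's function of $-\half\partial^2+n$, and let $D_n$ be its time integral. With $\omega_n^2=\vec k^2+2n$ and $\Theta$ the step function,
\[
\Delta_n(t,\vec k)=2\Theta(t)\frac{\sin\omega_nt}{\omega_n},\qquad D_n(t,\vec k)=2\Theta(t)\frac{1-\cos\omega_nt}{\omega_n^2}.
\]
For $n\geq1$ we have $|D_n|\le2/n$. By \eqref{hardy}, $\sum_{n\geq1}a_nD_n$ converges uniformly in $t$ and $\vec k$. Its time derivative $\sum_{n\geq1}a_n\Delta_n$ therefore converges as a tempered distribution, and depends continuously on $F$ in the supremum norm. Every $\Delta_n$, including those with $n=-1,0$, is supported in the forward cone. The same is then true of the sum and of its derivatives, and hence of $E$.

\emph{The Green's function identity.} Let $K(q)$ denote \eqref{heat}. When $\Gamma^\mu$ acts on $P$ from either side with an Abel factor, the only infinite sum is the contraction
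\begin{equation}
-k^\mu\sum_{n\geq1}(-r)^n(1-q^n)=k^\mu\Big(\frac r{1+r}-\frac{rq}{1+rq}\Big)\ \longrightarrow\ \half k^\mu v . \label{contr}
\end{equation}
If there is a $\Gamma$ on each side, their mutual contraction adds a term proportional to $rr'q/(1+rr'q)^2$. By \eqref{qbound}, these expressions converge uniformly on $|u|<1$ as $r,r'\to1$. The Abel limits can therefore be taken inside the spectral sums, and the resulting distributions are again supported in the cone.

Differentiate \eqref{P}, and use \eqref{contr} together with $q\partial_q\ln u=v$. This gives
\[
q\,\partial_qK=(N-1+k\cdot\Gamma)K=K(N-1+k\cdot\Gamma),\qquad K(1)=1 .
\]
For ${\rm Re}\,k^2>2$ we also have $K(0)=0$, so integrating shows that $G$ is a two sided inverse of $N-1+k\cdot\Gamma$. This identity continues analytically to the region where $\vec k$ is real and ${\rm Im}\,k^0>\sqrt2$. There $G$ is the Fourier--Laplace transform of $E$, which proves the first statement of section 5.

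The same argument, with an extra $\Gamma^0$ on the right, shows that \eqref{cauchy} satisfies
\[
(N-1-i\Gamma^\mu\partial_\mu)\psi=-i\Gamma^0\delta(t)\psi_0
\]
and is supported in the causal future of the data.

\emph{The initial value.} Apply $E$ to $(N-1-i\Gamma^\mu\partial_\mu)(\Theta\psi_0)$. Since $E$ is a left inverse,
\begin{equation}
\psi=\Theta\psi_0-E\circ(N-1-i\Gamma^j\partial_j)(\Theta\psi_0), \label{duhamel}
\end{equation}
where $\circ$ denotes convolution in spacetime. We must show that the last term is continuous in $t$ and vanishes at $t=0$. The only danger comes from powers of the energy $k_0$ in $P$.

Let $\mathcal R$ be the ring of polynomials in $v$ and $(1+v)^{-1}$. Its elements are bounded on the disk, and it contains $q$ and $u$. In \eqref{P} and \eqref{contr}, every factor of $k$ is accompanied by an element of $v\mathcal R$. So each matrix element of $G\,(N-1+k_j\Gamma^j)$ is a finite sum of terms
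\[
k_0^m\,I[W],\qquad W\in v^{m-1}\mathcal R,
\]
with coefficients polynomial in $\vec k$. If $m\geq2$, then $W$ vanishes at $u=1$, and integration by parts gives
\[
(\half k^2-1)\,I[W]=-I[uW'],\qquad uW'\in v^{m-3}\mathcal R .
\]
Since $k_0^2=\vec k^2-k^2$, this lowers $m$ by two. We may therefore assume that $m$ is $0$ or $1$.

For $m=0$, convolution with $\Theta$ gives $\sum_na_nD_n$, which converges uniformly as shown above. For $m=1$ it gives a multiple of $\sum_na_n\Delta_n$. In that case $W'\in v^{-1}\mathcal R$, and Hardy's inequality applied to $W'$ gives $\sum_n|a_n|<\infty$. Since $|\Delta_n|\le\sqrt2$ for $n\geq1$, this sum also converges uniformly.

In both cases the result is continuous in $t$, vanishes at $t=0$, and is bounded in $\vec k$ on bounded time intervals. The Fourier transform of $\psi_0$ decays rapidly. Hence \eqref{duhamel} is continuous for $t\geq0$, is smooth in $\vec x$, and equals $\psi_0$ at $t=0$. This proves the second statement of section 5.

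\end{document}
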